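\documentclass{article}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Pf}{\noindent\underline{\sl Pf}\\ \indent}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Convergence of Ricci solitons without a noncollapsing hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a compactness theorem for compact shrinking Ricci solitons of any dimension $n\ge4$. Its only hypothesis is a bound $\Lambda$ on the ratio of $\int|\Riem|^{n/2}$ to the weighted volume. Curvature can blow up only if $n$ is even and the sequence does not collapse, and the limit is then a compact orbifold with at most $C\Lambda$ singular points. In odd dimensions, and under collapse, curvature is at most $e^{C\Lambda}$; examples show that the exponential is needed. For complete solitons, local bounds on the Weyl tensor suffice for pointed convergence.
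\end{abstract}

\section{Introduction}

A gradient Ricci soliton $(\SSS^n,g,f)$ is a complete connected Riemannian manifold with a function $f$ such that
\begin{equation}\label{EqSoliton}
\Ric+\nabla^2f=\lambda g
\end{equation}
for some constant $\lambda$. We call it a shrinker if $\lambda=\frac12$ and $f$ is normalized by $R+|\nabla f|^2=f$, where $R$ is scalar curvature. The weighted volume
\[
\VV=\int_{\SSS}e^{-f}
\]
of a shrinker equals $(4\pi)^{n/2}e^\mu$, where $\mu$ is Perelman's entropy. Throughout, $n\ge4$, $W$ is the Weyl tensor, and $C$, $c$ denote positive constants depending only on $n$.

Weber \cite{Web}, extending the theorems of \cite{And1}, \cite{BKN} on Einstein manifolds, proved that compact shrinkers subconverge to a possibly noncompact orbifold with locally finitely many singular points. He assumed upper and lower bounds on volume, an upper bound on $\int|\Riem|^{n/2}$, and an upper bound on an auxiliary constant $C_1$, which in our normalization is twice the average of $f$. Haslhofer and M\"uller \cite{HM1} allowed noncompact shrinkers and reduced the hypotheses to local bounds on $\int|\Riem|^{n/2}$ and a lower bound on $\VV$. The curvature bounds are automatic in dimension 4 \cite{HM2}. Buzano and Yudowitz \cite{BY} described the bubbling, and Li, Li and Wang \cite{LLW} described the more singular limits that arise without curvature bounds.

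All of these results require noncollapsing, that is, a lower bound on $\VV$. Such a bound holds for K\"ahler shrinkers (see \cite{Zh}), but not in general. In dimension 4, Huang \cite{Hu} and Ge and Jiang \cite{GJ} treated collapsed shrinkers by extending the $\epsilon$-regularity theorem of Cheeger and Tian \cite{CT}. That theorem is false in dimensions $n\ge5$, even for Einstein metrics \cite{GJ}.

Our aim is to remove the noncollapsing hypothesis in every dimension. For $\Lambda\ge1$ let $\mathfrak{E}^n(\Lambda)$ be the set of compact $n$-dimensional shrinkers with
\begin{equation}\label{EqClass}
\int_{\SSS}|\Riem|^{\frac n2}\le\Lambda\,\VV.
\end{equation}
Jensen's inequality gives $\VV\ge e^{-C_1/2}\Vol\SSS$, so each of Weber's classes lies in some $\mathfrak{E}^n(\Lambda)$. Condition (\ref{EqClass}) is preserved by finite quotients, so it also admits collapsing families, such as $(S^3/\mathbb{Z}_k)\times S^{n-3}$ for $n\ge5$.

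We say that a Gromov--Hausdorff convergent sequence $\SSS_i\to X$ converges {\it smoothly on local covers} if, whenever $x_i\to x\in X$, the pullbacks of $(g_i,f_i)$ by $\exp_{x_i}$ subconverge in $C^\infty$, on a fixed ball of $\mathbb{R}^n$, to a smooth solution of (\ref{EqSoliton}). By \cite{Fu}, $X$ is then locally the quotient of such a ball by a pseudogroup of isometries.

\begin{theorem}\label{ThmMain}
There is a constant $\kappa=\kappa(n,\Lambda)>0$ such that every $\SSS\in\mathfrak{E}^n(\Lambda)$ has $\diam\SSS\le C\Lambda$ and
\begin{equation}\label{EqMain}
\sup_{\SSS}|\Riem|\le e^{C\Lambda}\qquad\mbox{if $n$ is odd or $\VV\le\kappa$.}
\end{equation}
Every sequence in $\mathfrak{E}^n(\Lambda)$ has a subsequence converging in the Gromov--Hausdorff topology to a compact space $X$, in one of two ways.
\begin{itemize}
\item[{\it a})] The $\VV_i$ are bounded away from zero, and $X$ is an orbifold shrinker with at most $C\Lambda$ singular points, none if $n$ is odd. The convergence is smooth away from these points.
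\item[{\it b})] $\VV_i\to0$, the curvature is uniformly bounded, and the convergence is smooth on local covers, with no exceptional points.
\end{itemize}
\end{theorem}

Thus collapsing and curvature blow-up exclude each other. Apart from the diameter bound, only the Weyl tensor is needed, and the solitons need not be compact.

\begin{theorem}\label{ThmComplete}
Let $\SSS_i^n$ be shrinkers, based at minimum points $p_i$ of $f_i$. Assume there is a function $\Lambda:(0,\infty)\to[1,\infty)$ with
\[
\int_{B(p_i,r)}|W|^{\frac n2}\le\Lambda(r)\,\VV_i\qquad\mbox{for all $i$ and $r$.}
\]
Then a subsequence converges to a pointed space $(X,p)$ as in ({\it a}) or ({\it b}), with these changes. In ({\it a}), $B(p,r)$ contains at most $C\Lambda(r)$ singular points. In ({\it b}), the curvature is uniformly bounded on $B(p_i,r)$ for each $r$.

Moreover, if a shrinker has $\int_{\SSS}|W|^{n/2}\le\Lambda\VV$ for a constant $\Lambda\ge1$, and $n$ is odd or $\VV\le\kappa(n,\Lambda)$, then $|\Riem|\le e^{C\Lambda}(1+f)$.
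\end{theorem}

Both theorems come from a local estimate that holds for any sign of $\lambda$, and in particular for Einstein manifolds. Write
\[
\VR(x,r)=r^{-n}\Vol B(x,r),\qquad E(x,r)=\int_{B(x,r)}|W|^{\frac n2},
\]
and call $B(x,r)$ {\it tame} if $r^2|\lambda|\le1$ and $r|\nabla f|\le1$ on it. Anderson's $\epsilon$-regularity theorem \cite{And3} and its soliton versions \cite{Web}, \cite{GJ} require the energy to be a small multiple of $\VR$. We allow any multiple.

\begin{theorem}\label{ThmLocal}
Given $\Lambda\ge1$ there is $\epsilon_0=\epsilon_0(n,\Lambda)>0$ with the following property. Let $B(x_0,r)$ be a tame ball in a gradient Ricci soliton, with $E(x_0,r)\le\Lambda\VR(x_0,r)$. If $n$ is odd, or if $E(x_0,r)\le\epsilon_0$, then
\[
\sup_{B(x_0,r/8)}|\Riem|\le e^{C\Lambda}r^{-2}.
\]
\end{theorem}

The orbifold alternative can be forced in two simple ways, neither involving $C_1$.

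\begin{corollary}\label{CorOrbifold}
A sequence of compact $n$-dimensional shrinkers subconverges to a compact orbifold shrinker as in ({\it a}), for some $\Lambda$, provided that either
\begin{itemize}
\item[{\it i})] $\int|\Riem|^{n/2}$ is bounded and $\sup_x\Vol B(x,1)$ is bounded away from zero, or
\item[{\it ii})] its terms lie in $\mathfrak{E}^n(\Lambda)$, are simply connected, and have finite $\pi_2$.
\end{itemize}
\end{corollary}

Einstein metrics found by B\"ohm \cite{Bo} show that, in general, neither the exponential in (\ref{EqMain}) nor the exponent $n/2$ can be lowered, and that the factor $\VV$ cannot be dropped from (\ref{EqClass}).

\begin{proposition}\label{PropSharp}
For $5\le n\le9$ there are Einstein manifolds $\SSS_j\in\mathfrak{E}^n(\Lambda_j)$, with $\Lambda_j\to\infty$, such that $\sup|\Riem|\ge e^{c\Lambda_j}$ while $\VV_j^{-1}\int|\Riem|^p$ stays bounded for each $0<p<n/2$. For $6\le n\le9$, each $\VV_j$ can be made arbitrarily small.
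\end{proposition}

{\bf Remark}. Some parts of theorem \ref{ThmMain} are known. The diameter bound is essentially due to Topping \cite{Top} and Wu \cite{Wu}. The orbifold structure in ({\it a}) is quoted from \cite{HM1}. For noncollapsed oriented manifolds of odd dimension, the absence of singularities goes back to \cite{And1}, without a quantitative bound. The new content is the estimate (\ref{EqMain}), its local form, and the resulting dichotomy. For $n=4$, condition (\ref{EqClass}) already prevents collapse, by the Gauss--Bonnet formula, so theorem \ref{ThmMain} is mainly of interest for $n\ge5$.

{\bf Remark}. When $n=4$ or $n\equiv2\pmod4$, the proof gives $\epsilon_0=c$ and $\kappa=c/\Lambda$. We have not been able to make $\epsilon_0$ independent of $\Lambda$ for $n=8,12,\dots$. Nor do we know whether a lower bound on total volume can replace the unit ball in corollary \ref{CorOrbifold}({\it i}).

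{\bf Organization}. Section \ref{SecSolitons} contains the global estimates, and section \ref{SecVolume} the volume comparison. Section \ref{SecRegularity} proves $\epsilon$-regularity in terms of $W$. Theorem \ref{ThmLocal} is proved in section \ref{SecNecks}. There we show that a point of very large curvature is enclosed by an almost round hypersurface. In odd dimensions this contradicts a volume gap. In even dimensions, collapse would give a circle action without fixed points on a manifold bounded by a rational homology sphere, which is impossible. The remaining statements are proved in section \ref{SecConvergence}.

\section{Compact Ricci solitons}\label{SecSolitons}

On any gradient soliton we have the standard identities
\begin{equation}\label{EqIdentities}
\begin{gathered}
\triangle f=n\lambda-R,\qquad \nabla R=2\Ric(\nabla f),\\
\triangle R-\langle\nabla f,\nabla R\rangle=2\lambda R-2|\Ric|^2.
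\end{gathered}
\end{equation}
A shrinker has $R\ge0$ \cite{Chen}, so $R\le f$, $|\nabla f|^2\le f$, and $\sqrt f$ is $\frac12$-Lipschitz. The potential has a minimum point $p$ \cite{CZ}, where $f=R\le n/2$. Hence
\begin{equation}\label{EqGrowth}
\sqrt f\le\sqrt{n/2}+\tfrac12\dist(p,\cdot).
\end{equation}
We use the Sobolev inequality of Li and Wang \cite[Theorem 1.1]{LW}: on any shrinker, compactly supported Lipschitz functions satisfy
\begin{equation}\label{EqSobolev}
\left(\int|u|^{\frac{2n}{n-2}}\right)^{\frac{n-2}n}\le C\,\VV^{-\frac2n}\int\left(4|\nabla u|^2+Ru^2\right).
\end{equation}

\begin{proposition}[Volume and diameter]\label{PropDiam}
A compact shrinker satisfies $\Vol\SSS\le C\int R^{n/2}$ and $\diam\SSS\le C\VV^{-1}\int R^{n/2}$.
\end{proposition}
\Pf The first inequality follows from $\int R=\frac n2\Vol\SSS$ and H\"older's inequality. For the second, we claim that every $x$ satisfies
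\[
\Vol B(x,1)+\int_{B(x,1)}R^{\frac n2}\ge c\VV.
\]
If the integral is less than a small multiple of $\VV$, then for $u$ supported in the ball the last term of (\ref{EqSobolev}) can be absorbed on the left. Take $u=(r-\dist(x,\cdot))_+$ with $r\le1$, and put $w(r)=\VR(x,r)/\VV$. We get $w(r/2)^{(n-2)/n}\le Cw(r)$. If $w(1)$ were small, iteration would give $w(2^{-k})\to0$, which is false on a smooth manifold. This proves the claim. Now sum over disjoint unit balls, of which there are at least $\frac12\diam\SSS$. \qed

\begin{proposition}[One noncollapsed ball]\label{PropBall}
If a compact shrinker has $\Vol\SSS\le V$ and $\Vol B(x,1)\ge v$ for some $x$, then $\VV\ge v\,e^{-(7nV/v)^2}$.
\end{proposition}
\Pf Put $h=\sqrt{f(x)}$, and suppose $h\ge1$. On $B(x,1)$ we have $f\ge h^2/4$, and the values of $f$ lie in an interval of length $2h$. For regular values $t$, $\int_{\{f=t\}}|\nabla f|=\int_{\{f<t\}}\triangle f\le\frac n2V$. By the coarea formula,
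\[
\frac{vh^2}4\le\int_{B(x,1)}\left(R+|\nabla f|^2\right)\le\frac n2V(1+2h).
\]
So in all cases $h\le6nV/v$, and $f\le(7nV/v)^2$ on $B(x,1)$. \qed

\section{Volume comparison}\label{SecVolume}

Tameness, $E$ and $\VR$ are scale-invariant. In this and the next two sections, {\it $B(x_0,1)$ always denotes a tame ball in a gradient soliton}. Put
\[
\theta(x,r)=e^{-3r}\VR(x,r).
\]
As $r\to0$ this tends to $\omega_n$, the volume of the Euclidean unit ball. The following is the comparison theorem of \cite{WW}, with the error term retained.

\begin{lemma}\label{LemVolume}
Suppose $B(x,r_0)\subset B(x_0,1)$ with $r_0\le1$, and let $d=\dist(x,\cdot)$. Then $\sigma=n+3d-\triangle(d^2/2)$ is a nonnegative measure on $B(x,r_0)$, the function $\theta(x,\cdot)$ is nonincreasing on $(0,r_0]$, and for $2r\le r_0$,
\begin{equation}\label{EqDefect}
\sigma(B(x,r))\le C\Vol B(x,r)\,\log\frac{\theta(x,r)}{\theta(x,2r)}.
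\end{equation}
\end{lemma}
\Pf Along a minimizing geodesic $\gamma$ from $x$, the index inequality for linearly growing fields gives
\begin{align*}
\triangle d&\le\frac{n-1}d-\frac1{d^2}\int_0^dt^2\Ric(\dot\gamma,\dot\gamma)\,dt\\
&=\frac{n-1}d+f'(d)-\frac2{d^2}\int_0^dtf'(t)\,dt-\frac{\lambda d}3\;\le\;\frac{n-1}d+3.
\end{align*}
As usual this holds distributionally across the cut locus, so $\sigma\ge0$. The function $V(t)=\Vol B(x,t)$ is absolutely continuous. Testing against functions of $d$ shows that $\triangle(d^2/2)$ gives $B(x,t)$ mass $tV'(t)$ for almost every $t$. Therefore
\[
0\le\sigma(B(x,t))\le(n+3t)V-tV'=-tV\,\frac{d}{dt}\log\theta(x,t).
\]
This proves monotonicity. Dividing by $tV$ and integrating over $[r,2r]$ gives (\ref{EqDefect}). \qed

In particular, if $x\in B(x_0,\frac12)$ and $r\le\frac16$, then
\begin{equation}\label{EqDoubling}
\VR(y,t)\ge c\VR(y,2r)\ge c\VR(x,r)\qquad\mbox{for }y\in B(x,r),\ t\le2r.
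\end{equation}

\begin{corollary}\label{CorVolume}
On a shrinker put $\rho(x)=(1+\sqrt{f(x)})^{-1}$. Then $B(x,\rho(x))$ is tame, and $c\VV\le\VR(x,t)\le C$ for $t\le\rho(x)$.
\end{corollary}
\Pf On this ball $f\le\rho(x)^{-2}$. So it is tame, and $R\le t^{-2}$ there. Lemma \ref{LemVolume} gives the upper bound and $\Vol B(x,t)\le C\Vol B(x,t/2)$. With $u=(t-\dist(x,\cdot))_+$, inequality (\ref{EqSobolev}) gives
\[
t^2\left(\Vol B(x,t/2)\right)^{\frac{n-2}n}\le C\VV^{-\frac2n}\Vol B(x,t),
\]
and the lower bound follows. \qed

\section{Elliptic regularity}\label{SecRegularity}

Since there is no bound on the injectivity radius, we take limits in tangent spaces. Let $\hat B(t)\subset T_y\SSS$ be the ball of radius $t$ about the origin. Hats denote pullback by $\exp_y$.

\begin{lemma}[Local covers]\label{LemCover}
Suppose $B(y,t)$ is tame and $|\Riem|\le t^{-2}$ on it. Then $\exp_y$ is a local diffeomorphism on $\hat B(t)$, and every nonnegative measure $\nu$ satisfies
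\begin{equation}\label{EqCover}
\hat\nu(\hat B(t/3))\le Ct^n\,\frac{\nu(B(y,t/3))}{\Vol B(y,t/3)}.
\end{equation}
For any sequence of such balls, rescaled so that $t=1$, the pairs $(\hat g,\hat f-f(y))$ subconverge smoothly on $\hat B(1/2)$. If $t^2|\lambda|\to0$ and $t\sup_{B(y,t)}|\nabla f|\to0$, the limit is Ricci-flat.
\end{lemma}
\Pf The first claim is Rauch's theorem. Let $m(z,a)$ be the number of preimages of $z$ in $\hat B(a)$. Join $z,z'\in B(y,t/3)$ by a path of length less than $2t/3$. By the Gauss lemma, its lifts starting in $\hat B(t/3)$ stay in $\hat B(t)$, and they have distinct endpoints. So $m(z,t/3)\le m(z',t)$. Integrating in $z'$ gives
\[
m(z,t/3)\Vol B(y,t/3)\le\Vol\hat B(t)\le Ct^n,
\]
which implies (\ref{EqCover}).

Now let $t=1$. By tameness, the Ricci flow generated by the soliton is defined on $B(y,7/8)\times[-c,0]$ and has $|\Riem|\le2$ there. Shi's local estimates \cite{Shi} bound all derivatives of $\Riem$ on $B(y,3/4)$. This bounds all derivatives of $\hat g$ in normal coordinates, and by (\ref{EqSoliton}) those of $\hat f-f(y)$. Under the last hypothesis the limit has $\lambda=0$ and constant potential. \qed

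The last hypothesis holds whenever $B(y,t)\subset B(x_0,1)$ and $t\to0$. The next two lemmas are versions of the $\epsilon$-regularity theorem of \cite{And3} and the volume gap of \cite{And2}.

\begin{lemma}[$\epsilon$-regularity]\label{LemEps}
Given $0<\delta<1$ there is $0<\epsilon(n,\delta)\le\frac1{100}$ such that, if $x\in B(x_0,\frac12)$, $r\le\epsilon$ and $E(x,2r)\le\epsilon\VR(x,2r)$, then $|\Riem|\le\delta r^{-2}$ on $B(x,r)$.
\end{lemma}
\Pf Suppose there are counterexamples with $\epsilon\to0$. In each, let $y$ maximize $(\frac32r-\dist(x,y))^2|\Riem|(y)$ over $B(x,\frac32r)$. The maximum is at least $\delta/4$. Define $t$ by $t^2|\Riem|(y)=\delta/16$. Then $2t\le\frac32r-\dist(x,y)$, so $|\Riem|\le4|\Riem|(y)\le t^{-2}$ on $B(y,t)$. By (\ref{EqCover}) and (\ref{EqDoubling}),
\[
\int_{\hat B(t/3)}|\hat W|^{\frac n2}\le C\,\frac{E(x,2r)}{\VR(y,t/3)}\le C\epsilon.
\]
The limit given by lemma \ref{LemCover} thus has $\Ric=0$ and $W=0$ near the origin. But it has $|\Riem|=\delta/16$ at the origin. \qed

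With $\epsilon_1=\epsilon(n,\frac12)$ we obtain, for $x\in B(x_0,\frac12)$ and $r\le\epsilon_1$,
\begin{equation}\label{EqQuantum}
|\Riem|(x)\ge r^{-2}\quad\Longrightarrow\quad E(x,2r)\ge\epsilon_1\VR(x,2r).
\end{equation}

\begin{lemma}[Volume gap]\label{LemGap}
There is $\eta=\eta(n)>0$ with the following property. Suppose $s\le\eta$, $|\Riem|(x)=s^{-2}$, and $|\Riem|\le4s^{-2}$ on $B(x,s)\subset B(x_0,1)$. Then $\theta(x,s/8)\le(1-\eta)\omega_n$.
\end{lemma}
\Pf Otherwise apply lemma \ref{LemCover}, with $t=s/2$, to counterexamples with $\eta\to0$. Since $\Vol\hat B(t/4)\ge\Vol B(x,t/4)$, the Ricci-flat limit gives $\hat B(1/4)$ at least its Euclidean volume. By the equality case of Bishop's inequality this ball is flat. But $|\Riem|=1/4$ at its center. \qed

\begin{proposition}[$W$ controls $\Riem$]\label{PropWeyl}
Every tame ball $B(x_0,r)$ satisfies
\[
\int_{B(x_0,r/4)}|\Riem|^{\frac n2}\le C\left(E(x_0,r)+\VR(x_0,r)\right).
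\]
\end{proposition}
\Pf Take $r=1$. Multiply the last identity of (\ref{EqIdentities}) by $\phi^2e^{-f}$, where $\phi\ge0$ is Lipschitz and supported in $B(x_0,1)$. Integrating by parts and using $\nabla R=2\Ric(\nabla f)$ gives
\[
\int\phi^2|\Ric|^2e^{-f}\le C\int(\phi+|\nabla\phi|)\,\phi\,|\Ric|\,e^{-f}.
\]
The oscillation of $f$ is at most 2, so
\begin{equation}\label{EqRicci}
\int\phi^2|\Ric|^2\le C\int\left(\phi^2+|\nabla\phi|^2\right).
\end{equation}

Put $t_k=2^{-k}\epsilon_1$ and $Z_k=\{y\in B(x_0,\frac14):|\Riem|(y)\ge t_k^{-2}\}$. Choose a maximal disjoint family of balls $B(y_j,2t_k)$ centered in $Z_k$. The balls $B(y_j,4t_k)$ cover $Z_k$, and (\ref{EqQuantum}) gives $\sum_j\VR(y_j,2t_k)\le CE(x_0,1)$. Using (\ref{EqRicci}) on each $B(y_j,8t_k)$, and then lemma \ref{LemVolume}, we get $\int_{Z_k}|\Ric|^2\le Ct_k^{n-2}E(x_0,1)$. On $Z_k\setminus Z_{k+1}$ we have $|\Ric|\le Ct_k^{-2}$, so
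\[
\int_{Z_k\setminus Z_{k+1}}|\Ric|^{\frac n2}\le Ct_k^{4-n}\,t_k^{n-2}E(x_0,1)=Ct_k^2E(x_0,1).
\]
Sum over $k\ge0$ and use $|\Riem|\le|W|+C|\Ric|$. On the rest of $B(x_0,\frac14)$ we have $|\Riem|\le\epsilon_1^{-2}$. \qed

\section{Necks}\label{SecNecks}

Fix $x\in B(x_0,\frac14)$ and write $d=\dist(x,\cdot)$. Let $\delta>0$ be small in terms of $n$. We say there is a {\it $\delta$-neck at radius $r$} if $r\le\delta$, $\SSS\ne B(x,4r)$, and the annulus $A=\{r/2<d<4r\}$ carries a smooth function $u$ with
\begin{equation}\label{EqNeck}
\begin{gathered}
\left|u-\tfrac12d^2\right|+\left||\nabla u|^2-2u\right|\le\delta r^2,\\
r^k|\nabla^k(\nabla^2u-g)|+r^{k+2}|\nabla^k\Riem|\le\delta\qquad(0\le k\le4).
\end{gathered}
\end{equation}
Noncollapsed necks were studied by Anderson and Cheeger \cite{AC}. In the next lemma their lower volume bound is replaced by pinching of the volume ratio, in the manner of Cheeger and Colding \cite{CC}.

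\begin{lemma}[Existence of necks]\label{LemNeck}
There is $\epsilon_2=\epsilon_2(n,\delta)>0$ such that there is a $\delta$-neck at radius $r$ whenever $r\le\epsilon_2$ and
\begin{equation}\label{EqGood}
\log\frac{\theta(x,8r)}{\theta(x,16r)}\le\epsilon_2,\qquad
\int_{\{r/8\le d<8r\}}|W|^{\frac n2}\le\epsilon_2\VR(x,8r).
\end{equation}
\end{lemma}
\Pf The first inequality implies $\SSS\ne B(x,8r)$. Fix a smooth radial probability density $\psi$ on $\mathbb{R}^n$, supported in $\{|w|<\frac1{100}\}$. Smoothing as in \cite{GW}, define
\[
u(y)=\frac12\int_{T_y\SSS}\left(d^2(\exp_y(rw))-r^2|w|^2\right)\psi(w)\,dw.
\]
Consider any sequence of examples with $\epsilon_2\to0$, and any points $y\in A$. It suffices to show that, along a subsequence, $u$ is eventually smooth near $y$ and satisfies (\ref{EqNeck}) at $y$.

By (\ref{EqDoubling}) and lemma \ref{LemEps}, $r^2|\Riem|\to0$ uniformly on $\{r/4\le d\le7r\}$. Apply lemma \ref{LemCover} at $y$ with $t=r/8$, and measure lengths in units of $r$. On $\hat B(1/24)$ the metrics converge smoothly to the Euclidean metric. The functions $\hat d$ subconverge uniformly to a positive 1-Lipschitz function $d_\infty$. Put $\varphi=d_\infty^2/2$.

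By (\ref{EqDefect}), (\ref{EqDoubling}) and (\ref{EqCover}), the rescaled measure $\hat\sigma$ has mass at most $C\epsilon_2$ on $\hat B(1/24)$. Hence $\triangle\varphi=n$ distributionally, and $\varphi$ is smooth. Minimizing geodesics toward $x$ lift to curves along which $\hat d$ decreases at unit rate. These curves pass to the limit, so $|\nabla d_\infty|=1$, that is, $|\nabla\varphi|^2=2\varphi$. Applying the Laplacian gives $|\nabla^2\varphi|^2=n$. Together with $\triangle\varphi=n$, this forces $\nabla^2\varphi$ to be the identity.

Near the origin, $\hat u$ is, up to a fixed constant, the integral of $\hat d^2/2$ against a smooth kernel. These kernels converge smoothly to the Euclidean convolution kernel. So $\hat u$ is smooth, and it converges in $C^\infty$ to
\[
\varphi*\psi-\tfrac12\int|w|^2\psi=\varphi.
\]
This gives (\ref{EqNeck}) at $y$. \qed

Given a $\delta$-neck, put $b=\sqrt{2u}$, so that $|b-d|\le C\delta r$ and $||\nabla b|-1|\le C\delta$. For $r\le t\le3r$ define
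\[
\Sigma_t=\{b=t\},\qquad\Omega_t=\{d\le r/2\}\cup\{b\le t\}\subset B(x,4r).
\]
The $\Omega_t$ are mutually diffeomorphic compact domains with nonempty smooth boundary $\Sigma_t$. Following $-\nabla b$ into $B(x,3r/4)$, and then a geodesic, joins any point of $\Omega_t$ to $x$ by a path in $\Omega_t$ of length at most $4r$. The principal curvatures of $\Sigma_t$ are $(1+O(\delta))/t$, so its sectional curvatures are $(1+O(\delta))/t^2$. By the quarter-pinched sphere theorem, each component of $\Sigma_t$ is finitely covered by a homotopy sphere.

\begin{lemma}\label{LemFrankel}
The universal cover $\tilde\Omega_t$ is compact and has connected boundary. In particular $\Sigma_t$ is connected.
\end{lemma}
\Pf We use Frankel's argument \cite{Fr}. Suppose $\partial\tilde\Omega_t$ is disconnected. The deck group is cocompact, so there is a shortest path $\gamma$ among those joining different components. It is a geodesic, orthogonal to the boundary at both ends. Let $\ell$ be its length. By minimality its midpoint has distance $\ell/2$ from the boundary, so $\ell\le16r$.

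The outward mean curvature $H$ is at least $1/(2r)$. Summing the second variation over parallel normal fields gives
\[
\frac1r\le H(\gamma(0))+H(\gamma(\ell))\le-\int_\gamma\Ric(\dot\gamma,\dot\gamma)=f'(\ell)-f'(0)-\lambda\ell\le2+16r.
\]
This is impossible for $r\le\delta$. So $\partial\tilde\Omega_t$ is a connected cover of $\Sigma_t$, and it is finite because $\pi_1(\Sigma_t)$ is finite. \qed

\begin{proposition}[Odd dimensions]\label{PropOdd}
If $n$ is odd and there is a $\delta$-neck at radius $r$, then $\theta(x,r/2)\ge(1-C\delta)\omega_n$.
\end{proposition}
\Pf The number $\chi(\Sigma_t)=2\chi(\Omega_t)$ is even, and $|\pi_1(\Sigma_t)|\,\chi(\Sigma_t)=2$. So $\Sigma_t$ is simply connected. By Klingenberg's theorem its injectivity radius is at least $(1-C\delta)\pi t$. G\"unther's inequality then gives $\Vol\Sigma_t\ge(1-C\delta)n\omega_nt^{n-1}$.

Put $r_1=(1-C\delta)r$ and $r_2=(2+C\delta)r$. The coarea formula and the monotonicity of $\theta$ give
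\begin{align*}
(1-C\delta)\,\omega_n(2^n-1)r^n&\le\Vol B(x,r_2)-\Vol B(x,r_1)\\
&\le\theta(x,r_1)\left(e^{3r_2}r_2^n-e^{3r_1}r_1^n\right).
\end{align*}
Since $r\le\delta$ and $\theta(x,r/2)\ge\theta(x,r_1)$, the result follows. \qed

In even dimensions we need two facts about torus actions. The first is the theorem of Cheeger, Fukaya and Gromov \cite{CFG}, in the case of bounded diameter and finite fundamental group. For this form see \cite[Section 1]{Rong} or \cite[Theorem 1.1]{FR}.

\begin{theorem}[Cheeger--Fukaya--Gromov]\label{ThmCFG}
Given $n$ and $K,D,\tau>0$ there is $w>0$ with the following property. Let $(P^n,h)$ be closed, with finite fundamental group, $|\sec|\le K$, $\diam P\le D$ and $\Vol P<w$. Then there is a metric $h'$ with $e^{-\tau}h\le h'\le e^\tau h$ and $|\nabla^h-\nabla^{h'}|\le\tau$, and a torus $T$ acting isometrically and without fixed points on the universal cover $(\tilde P,h')$. Each orbit projects to a subset of $P$ of diameter at most $\tau$.
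\end{theorem}

The second is a form of the classical fact that a circle cannot act on a closed oriented manifold with exactly one fixed point (compare \cite{CF}).

\begin{lemma}\label{LemCircle}
If $Y^{2m}$ is compact and oriented and $\partial Y$ is a rational homology sphere, then every smooth circle action on $Y$ has a fixed point.
\end{lemma}
\Pf Otherwise the generator $\xi$ vanishes nowhere, and there is an invariant 1-form $\alpha$ with $\alpha(\xi)=1$. Then $\iota_\xi d\alpha=0$, so $(d\alpha)^m=0$. By Stokes' theorem, $\alpha\wedge(d\alpha)^{m-1}$ has integral zero on $\partial Y$. So it equals $d\zeta$ there, for an invariant form $\zeta$. Contracting with $\xi$ gives $(d\alpha)^{m-1}=-d(\iota_\xi\zeta)$. Thus $[d\alpha]^{m-1}=0$ in the basic cohomology $H_B^*$ of $\partial Y$.

On the other hand, the Gysin sequence
\[
H^{j+1}(\partial Y)\longrightarrow H^j_B\xrightarrow{\ \wedge[d\alpha]\ }H^{j+2}_B\longrightarrow H^{j+2}(\partial Y)
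\]
shows that multiplication by $[d\alpha]$ is injective for $0\le j\le2m-4$. So $[d\alpha]^{m-1}\ne0$, a contradiction. \qed

\begin{proposition}[Even dimensions]\label{PropEven}
Suppose $n$ is even, there is a $\delta$-neck at radius $r$, and $|\Riem|\le Kr^{-2}$ on $B(x,4r)$. Then $\VR(x,4r)\ge v(n,K)>0$.
\end{proposition}
\Pf Rescale so that $r=1$. The flow of $\nabla b/|\nabla b|^2$ identifies $\{1\le b\le3\}$ with $\Sigma_2\times[1,3]$. By (\ref{EqNeck}), $g$ is uniformly equivalent there to the product metric $db^2+g|_{\Sigma_2}$, and its first two covariant derivatives in that metric are bounded by $C$. Interpolate on $\{b\ge5/2\}$ so that the metric is this product near $\Sigma_3$, and let $(P,h)$ be the double of $\Omega_3$. Then
\[
|\sec_h|\le K+C,\qquad\diam P\le C,\qquad\Vol P\le C\VR(x,4).
\]
By lemma \ref{LemFrankel} and van Kampen's theorem, the double of $\tilde\Omega_3$ is compact and simply connected. It is therefore $\tilde P$, and $\pi_1(P)$ is finite.

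Let $\tau=\tau(n)$ be small. If $\VR(x,4)$ is small enough in terms of $n$ and $K$, theorem \ref{ThmCFG} provides $h'$ and $T$. We derive a contradiction by finding an invariant hypersurface in the neck.

Choose a nondecreasing smooth function of $b$ that equals $b$ on $[\frac54,\frac94]$ and is locally constant outside $[\frac98,\frac{19}8]$. Place it on the collar in one copy of $\Omega_3$, extend it by constants to $P$, and call its lift to $\tilde P$ $\beta$. With respect to $h'$ we have $|\nabla\beta|+|\nabla^2\beta|\le C$. For $a\in T$, the small projected orbits give $|\beta\circ a-\beta|\le C\tau$. Since $a$ is an isometry, also $|\nabla^2(\beta\circ a-\beta)|\le C$. Taylor's formula along geodesics then gives $|\nabla(\beta\circ a-\beta)|\le C\sqrt\tau$.

The average $\bar\beta$ of $\beta$ over $T$ is therefore $C\sqrt\tau$-close to $\beta$ in $C^1$. For small $\tau$, the level set $\{\bar\beta=2\}$ is regular and is a graph over $\partial\tilde\Omega_2$ in the collar. So $Y=\{\bar\beta\le2\}$ is a compact $T$-invariant domain in $\tilde P$, and it is orientable. Its boundary is connected, orientable and finitely covered by a homotopy sphere, so it is a rational homology sphere.

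The action of $T$ has finitely many isotropy algebras, and each is a proper subspace of the Lie algebra of $T$. A circle subgroup tangent to none of them acts on $Y$ without fixed points. This contradicts lemma \ref{LemCircle}. \qed

\noindent{\sl Proof of theorem \ref{ThmLocal}}\\
\indent Take $r=1$ and put $V_0=\Vol B(x_0,1)$. Fix $\delta=\delta(n)$ so that the results of this section hold and $C\delta<\eta$ in proposition \ref{PropOdd}. Take $\epsilon_2\le\min(\delta,\eta,\epsilon_1)$ from lemma \ref{LemNeck}. Let $J=\lceil C_0\Lambda\rceil$, with $C_0=C_0(n)$ chosen below, and let $L=2^{J+5}/\epsilon_2$. Since $64L^2\le e^{C\Lambda}$, we may suppose that $|\Riem|>64L^2$ somewhere in $B(x_0,\frac18)$.

Let $x$ maximize $(\frac14-\dist(x_0,x))^2|\Riem|(x)$ over $B(x_0,\frac14)$, and put $s=|\Riem|(x)^{-1/2}$. Then $Ls\le\frac14-\dist(x_0,x)$, and so
\begin{equation}\label{EqPicked}
|\Riem|\le4s^{-2}\qquad\mbox{on }B(x,Ls/2).
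\end{equation}
We have $B(x,\frac12)\supset B(x_0,\frac14)$. So lemma \ref{LemVolume} and (\ref{EqQuantum}) give, for $2s\le t\le\frac12$,
\begin{equation}\label{EqTwoSided}
cV_0\le\theta(x,t)\le\theta(x,2s)\le CE(x_0,1)\le C\Lambda V_0.
\end{equation}

Consider the radii $r_j=2^js$ for $1\le j\le J$. They satisfy $r_j\le\epsilon_2$ and $16r_j\le Ls/2\le\frac18$. No point lies in more than six of the annuli $\{r_j/8\le d<8r_j\}$. By (\ref{EqTwoSided}),
\begin{gather*}
\sum_j\log\frac{\theta(x,8r_j)}{\theta(x,16r_j)}\le\log(C\Lambda),\\
\sum_j\frac1{\VR(x,8r_j)}\int_{\{r_j/8\le d<8r_j\}}|W|^{\frac n2}\le C\Lambda.
\end{gather*}
If $C_0$ is large, some $r_j$ therefore satisfies (\ref{EqGood}), and there is a $\delta$-neck at radius $r_j$.

If $n$ is odd, proposition \ref{PropOdd} gives $\theta(x,s/8)\ge\theta(x,r_j/2)>(1-\eta)\omega_n$. This contradicts lemma \ref{LemGap}.

If $n$ is even, then by (\ref{EqPicked}) proposition \ref{PropEven} applies with $K=4^{J+1}$. With (\ref{EqTwoSided}) it gives
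\[
E(x_0,1)\ge c\,\theta(x,4r_j)\ge c\,v(n,4^{J+1}).
\]
This is a contradiction if $\epsilon_0$ is half the right side. \qed

{\bf Remark}. For $n=4$ or $n\equiv2\pmod4$ the last step can be made independent of $\Lambda$. Write $r=r_j$. By Synge's theorem $\Sigma_t$ is orientable. So is $\Omega_t$, since by lemma \ref{LemFrankel} its connected covers have connected boundary. As $\Sigma_t$ is a rational homology sphere, duality gives $b_k(\Omega_t)=b_{n-k}(\Omega_t)$ for $0<k<n$, and the intersection form is nondegenerate. If $n\equiv2\pmod4$ this form is skew, so $\chi(\Omega_t)$ is odd. If $n=4$ then $b_1=b_3=0$, so $\chi(\Omega_t)\ge1$. Choose $t$ with $\Vol\Sigma_t\le Cr^{n-1}\VR(x,4r)$. The Chern--Gauss--Bonnet formula with boundary, proposition \ref{PropWeyl} on $B(x,16r)$, and (\ref{EqTwoSided}) give
\[
1\le|\chi(\Omega_t)|\le C\int_{B(x,4r)}|\Riem|^{\frac n2}+C\VR(x,4r)\le CE(x_0,1).
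\]

\section{Convergence}\label{SecConvergence}

We use \cite[Theorem 1.1]{HM1}; see also \cite[Section 2]{BY}. It states that if $\inf\VV_i>0$ and $\sup_i\int_{B(p_i,r)}|\Riem|^{n/2}<\infty$ for every $r$, then a subsequence converges in the pointed Gromov--Hausdorff topology to an orbifold shrinker with locally finitely many singular points, and smoothly away from these points.

\medskip
\noindent{\sl Proof of theorem \ref{ThmComplete}}\\
\indent Suppose a point $x$ of a shrinker has $E(x,\rho(x))\le\Lambda\VV$, with $\Lambda\ge1$. By corollary \ref{CorVolume}, $B(x,\rho(x))$ is tame and $E(x,\rho(x))\le C\Lambda\VR(x,\rho(x))$. Put $\kappa(n,\Lambda)=\epsilon_0(n,C\Lambda)/\Lambda$. Theorem \ref{ThmLocal} gives
\begin{equation}\label{EqPointwise}
|\Riem|(x)\le e^{C\Lambda}(1+f(x))\qquad\mbox{if $n$ is odd or $\VV\le\kappa(n,\Lambda)$.}
\end{equation}
This proves the last statement of the theorem.

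Now consider the sequence $\SSS_i$. By (\ref{EqGrowth}), $f_i$ is bounded above and $\rho$ is bounded below on $B(p_i,r)$, in terms of $n$ and $r$. Lemma \ref{LemVolume} then gives uniform volume doubling at small scales. So for each $t>0$, the ball $B(p_i,r)$ is covered by a bounded number of balls of radius $t$. By Gromov's theorem a subsequence converges to a pointed space $(X,p)$. We may assume that either $\VV_i\to0$ or $\inf\VV_i>0$.

Suppose $\VV_i\to0$. For each $r$ we eventually have $\VV_i\le\kappa(n,\Lambda(r+1))$, so (\ref{EqPointwise}) bounds the curvature on $B(p_i,r)$. Lemma \ref{LemCover} gives smooth convergence on local covers. This is alternative ({\it b}).

Suppose $\inf\VV_i>0$. Corollary \ref{CorVolume} gives $\VV_i\le C$. So proposition \ref{PropWeyl} and the covering above bound $\int_{B(p_i,r)}|\Riem|^{n/2}$, and the theorem of Haslhofer and M\"uller applies. Near a singular point of $X$ the curvature is unbounded along every subsequence, since otherwise corollary \ref{CorVolume} and Cheeger--Gromov compactness would make the point smooth. So by (\ref{EqPointwise}) there are no singular points if $n$ is odd.

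In general, take $N$ singular points in $B(p,r)$. For small $t$ and large $i$ there are $N$ disjoint balls $B(x,2t)\subset B(p_i,r)$ with $|\Riem|(x)\ge t^{-2}$ and $t\le\epsilon_1\rho(x)$. By (\ref{EqQuantum}) and corollary \ref{CorVolume}, each has $E(x,2t)\ge c\VV_i$. Hence $N\le C\Lambda(r)$. \qed

\noindent{\sl Proof of theorem \ref{ThmMain}}\\
\indent Proposition \ref{PropDiam} gives $\diam\SSS\le C\Lambda$, and then (\ref{EqGrowth}) gives $f\le C\Lambda^2$. Since $|W|\le|\Riem|$, the rest follows from theorem \ref{ThmComplete}. \qed

\noindent{\sl Proof of corollary \ref{CorOrbifold}}\\
\indent In both cases it suffices to bound $\VV$ from below. In case ({\it i}), this follows from propositions \ref{PropDiam} and \ref{PropBall}.

In case ({\it ii}) we may assume $\VV\le\kappa$. Then $|\Riem|$, $f$, $|\nabla f|$ and $|\nabla^2f|$ are bounded in terms of $n$ and $\Lambda$. Following Lott \cite{Lott}, give $\SSS\times S^q$ the metric $g+\phi^2g_{S^q}$, where $\phi=ae^{-f/q}$. Its horizontal and vertical Ricci curvatures are
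\[
\frac12g-\frac1q\,df\otimes df\qquad\mbox{and}\qquad(q-1)\frac{1-|\nabla\phi|^2}{\phi^2}-\frac{\triangle\phi}\phi.
\]
Choose $q\ge3$ large and then $a$ small, in terms of $n$ and $\Lambda$, so that both are at least $\frac14$. The sectional curvature is then bounded in terms of $n$ and $\Lambda$.

Petrunin and Tuschmann \cite{PT} proved that a closed simply connected $m$-manifold with finite $\pi_2$, $\sec\le1$ and $\Ric\ge\delta>0$ has injectivity radius at least $i_0(m,\delta)>0$. After rescaling, this bounds the volume of the warped product from below. It therefore bounds $\VV$ from below, since that volume is $a^q\Vol(S^q)\,\VV$. \qed

\noindent{\sl Proof of proposition \ref{PropSharp}}\\
\indent Let $k,q\ge2$ and $n=k+q+1\le9$. B\"ohm \cite{Bo} constructed a sequence of metrics
\[
dt^2+a(t)^2g_{S^k}+b(t)^2g_{S^q},\qquad0\le t\le2T,
\]
on $S^{k+1}\times S^q$ with $\Ric=(n-1)g$. They are symmetric about $t=T$ and have $a(0)=0$ and $b(0)=s\to0$. Away from the two singular orbits they converge smoothly to the spherical suspension of an Einstein metric on $S^k\times S^q$, so their volumes are bounded below. The singular orbits are totally geodesic spheres of radius $s$, so $\sup|\Riem|\ge s^{-2}$.

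We claim that $|\Riem|\le C(t+s)^{-2}$ for $t\le T$. Let $I\!I$, $H$ and $R_t>0$ be the second fundamental form, mean curvature and scalar curvature of an orbit. From $H'\le-H^2/(n-1)$ and $H(T)=0$ we get $0\le H\le(n-1)/t$. The Gauss equation gives
\[
R_t+|I\!I|^2=H^2+(n-1)(n-2)\le Ct^{-2}.
\]
This bounds the curvatures of planes tangent to the orbits by $Ct^{-2}$, and the Einstein equation then bounds the radial ones. For $t\le s$, rescale by $s^{-2}$. The rescaled metrics solve the same initial value problem with Einstein constant tending to zero, and converge smoothly to B\"ohm's complete Ricci-flat metric on $\mathbb{R}^{k+1}\times S^q$. So $|\Riem|\le Cs^{-2}$ there, and the claim follows.

The set $\{t\le r\}$ lies in a closed ball of radius $r+\pi s$, so its volume is at most $C(r+s)^n$. Summing over dyadic values of $r$ gives $\int|\Riem|^{n/2}\le C\log(1/s)$, and a uniform bound on $\int|\Riem|^p$ for each $p<n/2$. Rescale to $\lambda=\frac12$, so that $f=n/2$ and $\VV=e^{-n/2}\Vol\SSS$, and take $\Lambda_j=C\log(1/s)$.

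If $n\ge6$ we may take $q=3$. Dividing by a large cyclic group acting freely on $S^3$ makes $\VV$ arbitrarily small, and changes neither $\sup|\Riem|$ nor the ratios $\VV^{-1}\int|\Riem|^p$. \qed

\end{document}
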